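\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Extending star products by counting poles]
{Smooth extension of star products by counting orders of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Karabegov's criterion for the smooth extension of a star product and of his theorem that the standard star products with the potentials $\log|\psi|$ and $(1-\psi^{-N})/N$ extend across a Levi-nondegenerate hypersurface $\psi=0$. Both follow by counting orders of poles in one triangular recursion. Since the recursion applies directly to the singular derivatives of the potential, the second proof requires no smooth formal frame and no inverses or roots of formal operators.
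\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\{\cdot,\cdot\})$ be a Poisson manifold. The elements $f=f_0+\nu f_1+\ldots$ of $C^\infty(M)[[\nu]]$ are called formal functions. Following \cite{BFFLS}, by a star product we mean an associative $\C[[\nu]]$-bilinear multiplication of formal functions
\[
   u\ast v=\sum_{r\geq 0}\nu^r C_r(u,v)
\]
with unity $1$, in which each $C_r$ is a bidifferential operator of finite order, $C_0(u,v)=uv$, and $C_1(u,v)-C_1(v,u)=i\{u,v\}$. We write $u\ast v=L_uv=R_vu$. By associativity, $L_u$ and $R_v$ commute.

A star product defined on a dense open subset of a manifold is said to extend smoothly if the coefficients of all the operators $C_r$ do. In that case the Poisson bracket extends as well, because it is determined by $C_1$. Associativity, the Jacobi identity, and the unit property hold for the extensions by continuity.

A star product on a complex manifold has separation of variables if $C_r(u,v)$ involves only antiholomorphic derivatives of $u$ and only holomorphic derivatives of $v$. This property also passes to a smooth extension. It is known from \cite{CMP1} (see also \cite{BW}) that a pseudo-K\"ahler manifold $(M,\omega)$ carries exactly one such product satisfying
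\begin{equation}\label{E:standard}
   L_{\frac{\p\Phi}{\p z^k}}=\frac{\p\Phi}{\p z^k}+\nu\frac{\p}{\p z^k},
   \qquad
   R_{\frac{\p\Phi}{\p\bar z^l}}=\frac{\p\Phi}{\p\bar z^l}+\nu\frac{\p}{\p\bar z^l}
\end{equation}
for all local potentials $\Phi$ of $\omega=i\p\bar\p\Phi$. It is called standard, and its operator $C_r$ has order at most $r$ in each argument. We use no other results on star products.

Suppose that $\psi$ is a defining function of a Levi-nondegenerate hypersurface. Motivated by the work of Engli\v{s} \cite{E} on pseudoconvex domains, Leichtnam, Tang, and Weinstein \cite{LTW} used complex Lie algebroids to obtain a quantization with separation of variables for the potential $\log|\psi|$ which is smooth up to the hypersurface. Karabegov gave an elementary proof in \cite{CM} by adding one complex variable. In \cite{Ext} he showed that a star product extends whenever the multiplication operators by the members of a formal frame do. From this criterion he derived the extension theorem for the potentials $(1-\psi^{-N})/N$. These results are Theorems \ref{T:criterion} and \ref{T:levi} below.

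Most of the work in \cite{Ext} goes into constructing the frame. The derivatives of the potential have poles of order $N+1$. Inverting one of them produces a zero of order $N+1$, so a root of degree $N+1$ must then be extracted. It takes four lemmas and an auxiliary algebra of operators in infinitely many variables to show that this root is a smooth multiplication operator.

We observe that the poles need not be removed. The vector fields dual to the functions $\p\Phi/\p\bar z^l$ lower the order of a pole by $N+1$, while the operators (\ref{E:standard}) raise it by at most $N+1$. The two effects cancel in the recursion that determines $L_u$. This is the content of Lemma~\ref{L:poles}, and the criterion of \cite{Ext} is its special case in which there are no poles.

Several ingredients come from earlier work. The expansion of $L_u$ in the dual vector fields, and its determination from the commutation with right multiplications, are due to Karabegov \cite{CMP1}, \cite{Inv}. The inverse Monge--Amp\`ere matrix is used as in \cite{CM} and \cite{Ext}. Vector fields tangent to the hypersurface, which underlie Melrose's $b$-calculus \cite{M}, were brought to this problem in \cite{LTW}. What we add is the count of poles.

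\section{Orders of poles and smooth extensions}\label{S:poles}

Let $\ast$ be a star product on a dense open subset $\Omega$ of an open set $U\subset\R^m$. We regard $C^\infty(U)$ as a subspace of $C^\infty(\Omega)$. Fix a function $\rho\in C^\infty(U)$ without zeros in $\Omega$ and put
\[
   \F_j=\rho^j\,C^\infty(U)\subset C^\infty(\Omega),\qquad j\in\Z,
\]
so that $\F_i\F_j\subset\F_{i+j}$. For complex vector fields $D_1,\ldots,D_d$ on $\Omega$ and a multi-index $\beta$, write $D^\beta=D_1^{\beta_1}\ldots D_d^{\beta_d}$. We will consider vector fields such that, for each $u\in C^\infty(U)$, there is an expansion
\begin{equation}\label{E:expand}
   L_u=\sum_{r\geq 0}\nu^r\sum_\beta a_{r\beta}D^\beta,
   \qquad a_{r\beta}\in C^\infty(\Omega),
\end{equation}
with finite inner sums. Such an expansion exists if the $D_k$ form a basis of the complexified tangent space at each point of $\Omega$. It also exists if $\ast$ has separation of variables and the $D_k$ form a basis of the $(1,0)$ tangent space at each point. In both cases one expresses the principal symbol of $C_r(u,\cdot)$ through the symbols of the $D_k$, subtracts the corresponding combination of the $D^\beta$, and repeats.

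\begin{lemma}\label{L:poles}
Let $D_1,\ldots,D_d$ be vector fields on $\Omega$ for which the expansions (\ref{E:expand}) exist. Suppose that $f^1,\ldots,f^d$ are formal functions on $\Omega$ and that, for all $k,l$ and all $j\in\Z$,
\begin{equation}\label{E:hyp}
   D_kf^l_0=\delta_k^l,\qquad
   D_k\F_j\subset\F_{j+1},\qquad
   R_{f^l}\F_j\subset\F_{j-1}[[\nu]].
\end{equation}
Then $\ast$ extends smoothly to $U$.
\end{lemma}

\begin{proof}
Fix $u\in C^\infty(U)$ and put $R^\alpha=R_{f^1}^{\alpha_1}\ldots R_{f^d}^{\alpha_d}$. By associativity,
\[
   L_u(R^\alpha 1)=R^\alpha u.
\]
The leading term of $R^\alpha 1$ is the monomial $f_0^\alpha=(f_0^1)^{\alpha_1}\ldots(f_0^d)^{\alpha_d}$, and $D^\beta f_0^\alpha=\alpha!\,\delta_{\alpha\beta}$ whenever $|\beta|\geq|\alpha|$. Comparing the coefficients of $\nu^r$, we therefore get
\begin{equation}\label{E:rec}
   \alpha!\,a_{r\alpha}=(R^\alpha u)_r-
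   \sum_{(s,|\beta|)<(r,|\alpha|)}a_{s\beta}D^\beta(R^\alpha 1)_{r-s},
\end{equation}
where the pairs are ordered lexicographically and the sum is finite.

We claim that $a_{r\alpha}\in\F_{-|\alpha|}$, and argue by induction on $(r,|\alpha|)$. By (\ref{E:hyp}), all coefficients of $R^\alpha u$ and $R^\alpha 1$ lie in $\F_{-|\alpha|}$. By (\ref{E:hyp}) and the induction hypothesis, each operator $a_{s\beta}D^\beta$ in (\ref{E:rec}) preserves every $\F_j$. Thus the right-hand side of (\ref{E:rec}) lies in $\F_{-|\alpha|}$, as claimed.

Consequently every term of (\ref{E:expand}) preserves $\F_0$, that is, $C_r(u,v)\in C^\infty(U)$ for all $u,v\in C^\infty(U)$. Write $C_r=\sum c_{\gamma\mu}\,\p^\gamma\otimes\p^\mu$ in the coordinates $x$ of $\R^m$. Then $C_r(x^\gamma,x^\mu)$ equals $\gamma!\,\mu!\,c_{\gamma\mu}$ plus polynomial multiples of coefficients of lower total order. Hence all $c_{\gamma\mu}$ lie in $C^\infty(U)$.
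\end{proof}

As in \cite{Ext}, formal functions $f^1,\ldots,f^m$ on $U$ are called a formal frame if $df^1_0,\ldots,df^m_0$ are linearly independent over $\C$ at every point of $U$.

\begin{theorem}[{\cite[Theorem 2]{Ext}}]\label{T:criterion}
Let $\ast$ be a star product on a dense open subset $\Omega$ of an $m$-dimensional manifold, and let $f^1,\ldots,f^m$ be a formal frame on a coordinate chart $U$. If all the operators $R_{f^l}$, or all the operators $L_{f^l}$, extend smoothly from $\Omega\cap U$ to $U$, then so do the star product and its Poisson structure.
\end{theorem}

\begin{proof}
Passing to the opposite product if necessary, we may assume that the $R_{f^l}$ extend. Apply Lemma \ref{L:poles} with $\rho=1$, taking for $D_k$ the smooth vector fields on $U$ dual to the forms $df^l_0$.
\end{proof}

\section{Potentials singular along a Levi-nondegenerate hypersurface}\label{S:levi}

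Let $\psi$ be a smooth real function on an open set $U\subset\C^n$, with zero set $\Sigma$. We denote its derivatives in $z^k$ and $\bar z^l$ by the subscripts $k$ and $\bar l$. For an integer $N\geq 0$ consider the matrix
\[
   \Gamma_N=\begin{pmatrix}
   \psi_{k\bar l} & \psi_k\\
   \psi_{\bar l} & \psi/(N+1)
   \end{pmatrix}
\]
and the open set $U_N\subset U$ on which it is invertible. We assume that $\Sigma$ is a Levi-nondegenerate hypersurface with defining function $\psi$, which means that $\Sigma\subset U_0$. All the matrices $\Gamma_N$ agree on $\Sigma$, so each $U_N$ is a neighborhood of $\Sigma$. Since $d\psi\neq 0$ on $\Sigma$, the set $\Omega=U_N\backslash\Sigma$ is dense in $U_N$.

\begin{theorem}[{\cite[Theorems 1 and 3]{Ext}}]\label{T:levi}
Let $\Phi=\log|\psi|$ if $N=0$ and $\Phi=(1-\psi^{-N})/N$ if $N\geq 1$. Then $i\p\bar\p\Phi$ is a pseudo-K\"ahler form on $U_N\backslash\Sigma$. Its Poisson tensor and its standard star product with separation of variables extend smoothly to $U_N$, and the extended tensor vanishes on $\Sigma$.
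\end{theorem}

\begin{proof}
Put $\rho=\psi^{N+1}$, $\F_j=\rho^jC^\infty(U_N)$, and
\[
   f^l=\frac{\p\Phi}{\p\bar z^l}=\rho^{-1}\psi_{\bar l}.
\]
For $1\leq q\leq n$ let $(A^{q1},\ldots,A^{qn},B^q)$ be the $q$th row of $\Gamma_N^{-1}$. In terms of the smooth vector fields $V_q=\sum_kA^{qk}\,\p/\p z^k$ on $U_N$, the $q$th row of the identity $\Gamma_N^{-1}\Gamma_N=1$ reads
\[
   V_q\psi_{\bar l}+B^q\psi_{\bar l}=\delta_q^l,
   \qquad
   (N+1)V_q\psi=-B^q\psi.
\]
The second equation gives $V_q\rho=-B^q\rho$. Hence the vector fields $D_q=\rho V_q$ satisfy
\begin{equation}\label{E:D}
   D_q(\rho^jh)=\rho^{j+1}\left(V_qh-jB^qh\right)\in\F_{j+1}
\end{equation}
for all $h\in C^\infty(U_N)$ and $j\in\Z$.

Taking $j=-1$ and $h=\psi_{\bar l}$ in (\ref{E:D}), we get $D_qf^l=\delta_q^l$. This says that $(\rho A^{qk})$ is the inverse of $(\p^2\Phi/\p z^k\p\bar z^l)$ on $\Omega$. Thus $i\p\bar\p\Phi$ is nondegenerate, and its Poisson tensor $\rho A^{qk}$ is smooth on $U_N$ and zero on $\Sigma$. It also follows that the $D_q$ form a basis of the $(1,0)$ tangent space at each point of $\Omega$, so the expansions (\ref{E:expand}) exist. Finally, by (\ref{E:standard}),
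\[
   R_{f^l}(\rho^jh)=\rho^{j-1}\left(\psi_{\bar l}\,h
   +\nu\rho\frac{\p h}{\p\bar z^l}
   +\nu jh\frac{\p\rho}{\p\bar z^l}\right)\in\F_{j-1}[[\nu]].
\]
All three conditions (\ref{E:hyp}) hold, and Lemma \ref{L:poles} applies.
\end{proof}

\section{An affine chart of a Grassmannian}

For completeness we include the remaining application of the criterion given in \cite{Ext}. The computation is a condensed form of the one there. Let $M$ be the space of complex $p\times q$ matrices $Z=(z_{k\varkappa})$, and put $\Psi=1-Z^\dagger Z$. On the dense open set where $\Psi$ is invertible, $\Phi=\log|\det\Psi|$ is the potential of a pseudo-K\"ahler form.

\begin{theorem}[{\cite[Theorem 4]{Ext}}]
The standard star product of this form and its Poisson structure extend smoothly to $M$.
\end{theorem}

\begin{proof}
We apply $L$ to matrices entrywise and define matrices of operators by
\[
   \nabla_{\varkappa k}=\frac{\p}{\p z_{k\varkappa}},\qquad
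   \Theta_{\varkappa\lambda}=\sum_kz_{k\lambda}\frac{\p}{\p z_{k\varkappa}}.
\]
The matrix $P=\Psi^{-1}Z^\dagger$ equals $-\nabla\Phi$, so $L_P=P-\nu\nabla$ by (\ref{E:standard}). Since $\Psi^{-1}=1+PZ$ and $Z$ is holomorphic, $L_{\Psi^{-1}}=\Psi^{-1}-\nu\Theta$. Since $Z^\dagger$ is antiholomorphic, $\Psi^{-1}\ast Z^\dagger=P$, whence $L_{\Psi^{-1}}L_{Z^\dagger}=L_P$. Multiplying on the left by $\Psi$ and solving, we find
\[
   L_{Z^\dagger}=\sum_{r\geq 0}\nu^r(\Psi\Theta)^r\circ
   \left(Z^\dagger-\nu\Psi\nabla\right).
\]
These operators have polynomial coefficients, as do the operators $L_Z=Z$. Theorem \ref{T:criterion} now applies to the frame formed by the entries of $Z$ and $Z^\dagger$.
\end{proof}

\end{document}
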